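\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm i}
\newcommand{\capa}{\mathrm{Cap}}

\title{The critical contrast for bandgap opening in bubbly media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a square or cubic crystal of small bubbles of arbitrary shape has a gap above its first band. There is a critical density contrast $\delta_c$ such that the gap is open if and only if $\delta<\delta_c$, and we obtain asymptotic formulas for $\delta_c$ and for both edges of the gap. In three dimensions the criterion says, up to an explicit correction, that the Minnaert frequency lies below the first Bragg frequency. Moreover, for bubbles of size $\eta$ there is then no other gap up to frequencies of order $\eta^{-3/2}$. The restriction on the size cannot be dropped: there are smooth bubbles whose gap opens and closes as many times as we wish when the contrast varies.
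\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35P15, 35P20, 35C20.}

\noindent{\footnotesize Keywords: Minnaert resonance, bubble, phononic bandgap, point interaction, lattice sums.}

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far greater than its diameter \cite{Minnaert,AFGLZ}. When such bubbles are placed on a lattice, their Minnaert resonance couples to the sound waves of the liquid and can stop propagation in a range of frequencies. This effect, and its interplay with Bragg scattering, has been studied numerically and experimentally \cite{KPE,Leroy}.

Ammari, Fitzpatrick, Lee, Yu and Zhang \cite{AFLYZ} proved that, for a fixed bubble $D$, a gap separates the first two bands once the ratio $\delta$ of the densities is small enough. They expressed the first band through a quasi-periodic capacity. For reflection-symmetric bubbles, the top of this band was located in \cite{ALZ}, and the capacity is monotone in each component of the quasi-momentum \cite{AFJQU}. Gaps at higher frequencies were obtained in \cite{ALLSU} under a non-resonance condition. These results concern a fixed bubble and the limit $\delta\to0$. For a related high-contrast model, explicit sufficient conditions for a gap are given in \cite{LV}. In the opposite direction, small inclusions of a fixed material open no gap in a fixed window of positive frequencies in three dimensions \cite{GV}.

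For bubbles of size $\eta\ll1$, it is remarked in \cite{AFLYZ} that the calculations remain valid while $\delta/\eta^2$ is small. No bound on the second band that is uniform in $\eta$ is given there, and such a bound is delicate: when $\delta$ is comparable to $\eta^2$, the two bands come within $O(\eta)$ of each other. A small resonant bubble is known to act as a point scatterer \cite{AZ,MPS}, and lattices of point interactions with a constant coupling are classical \cite[Part III]{AGHH}. The work closest to ours in method is that of Holzmann and Lotoreichik \cite{HL}. They use point interactions to design planar arrays of thin dielectric rods with gaps at prescribed frequencies.

In this paper we replace the condition ``$\delta$ small enough'' by a necessary and sufficient one. For small bubbles of any Lipschitz shape, in two or three dimensions, we prove that the contrasts $\delta\in(0,1]$ for which the first gap is open form an interval $(0,\delta_c)$. In three dimensions, for unit period,
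\[
\delta_c=\frac{\pi^2\tau^2|D|}{\capa_D}\Big(1+g_*(\pi^2)\,\capa_D+O(\eta^2)\Big),
\]
where $\tau$ is the ratio of the sound speeds and $g_*$ is a lattice sum independent of the bubble. We find both edges of the gap, and in three dimensions we show that it is the only gap up to frequencies of order $\eta^{-3/2}$. The main tool is an approximation of each band function with a relative error that is uniform in the contrast and over the whole Brillouin zone. It is natural to expect a single critical contrast for bubbles of every size and shape. We show that this is false.

The paper is organized as follows. Section \ref{sec:2} sets up the spectral problem and states two lemmas on lattice sums. In Section \ref{sec:3} we approximate the band functions, locate the gap and prove the main result, Theorem \ref{thm:main}. We then turn to bubbles that are not small. Section \ref{sec:4} deals with higher frequencies, and Section \ref{sec:5} lists what remains open. The two lemmas are proved in Appendices \ref{app:A} and \ref{app:B}.

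\section{Problem formulation and preliminary results}\label{sec:2}

Let $d\in\{2,3\}$, $Y=(-1/2,1/2)^d$ and $Y^*=[-\pi,\pi]^d$. The bubbles are the sets $D+m$, $m\in\Z^d$, where $D$ is a connected Lipschitz domain with $\overline D\subset Y$. The density, bulk modulus and sound speed are $\rho_b,\kappa_b,v_b$ in the bubbles and $\rho,\kappa,v$ in the liquid. Put
\[
\delta=\frac{\rho_b}{\rho},\qquad \tau=\frac{v}{v_b},\qquad \beta=\frac{\tau^2|D|}{\delta},\qquad \lambda=k^2=\frac{\omega^2}{v^2}.
\]
Throughout, $\tau>0$ is fixed and $0<\delta\le1$. We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$ and omit $\Omega$ when $\Omega=Y$.

For $\alpha\in Y^*$, let $\cH_\alpha$ consist of the $u\in H^1(Y)$ such that $e^{-\ri\alpha\cdot x}u$ is periodic. The Bloch frequencies $\omega_n^\alpha$ of the equation $\nabla\cdot\rho^{-1}\nabla u+\omega^2\kappa^{-1}u=0$, with piecewise constant coefficients, are given by $\lambda_n^\alpha=(\omega_n^\alpha/v)^2$. Here $\lambda_1^\alpha\le\lambda_2^\alpha\le\cdots$ are the min--max values on $\cH_\alpha$ of $a[u]/b[u]$, where
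\[
a[u]=\|\nabla u\|_{Y\setminus D}^2+\frac1\delta\|\nabla u\|_D^2,\qquad
b[u]=\|u\|_{Y\setminus D}^2+\frac{\tau^2}{\delta}\|u\|_D^2 .
\]
They are continuous in $\alpha$, and the spectrum is the union of their ranges. Set
\[
\Lambda_-=\max_\alpha\lambda_1^\alpha,\qquad \Lambda_+=\min_\alpha\lambda_2^\alpha .
\]
We say that \emph{the gap is open} if $\Lambda_-<\Lambda_+$. For $\lambda\ge0$ we have
\begin{equation}\label{eq:split}
a[u]-\lambda b[u]\ge\|\nabla u\|^2-\lambda\|u\|^2-\lambda\tau^2\|u\|_D^2
+\Big(\frac1\delta-1\Big)\Big(\|\nabla u\|_D^2-\lambda\tau^2\|u\|_D^2\Big).
\end{equation}

Let $\Phi(x)=1/(4\pi|x|)$ if $d=3$ and $\Phi(x)=-(2\pi)^{-1}\log|x|$ if $d=2$. Let $\mu$ be the equilibrium measure of $\overline D$ \cite{Landkof}. This is the probability measure on $\partial D$ whose potential $U=\Phi*\mu$ is equal to a constant $I$ on $\overline D$. It belongs to $H^{-1/2}(\partial D)$, so $\ell(u)=\int u\,d\mu$ is bounded on $H^1(D)$. If $d=3$, then $I=1/\capa_D$ and the Minnaert frequency is
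\[
\omega_M=vk_M,\qquad k_M^2=\frac1{\beta I}=\frac{\delta\,\capa_D}{\tau^2|D|}.
\]

Except in Section \ref{sec:nondilute}, we take $D=\eta B$ with $B$ fixed and $\eta$ small. Put
\[
\eps=\eta^2\quad(d=3),\qquad \eps=\eta^2|\log\eta|\quad(d=2).
\]
By scaling, $I=1/(\eta\,\capa_B)$ if $d=3$, and $I=(2\pi)^{-1}|\log\eta|+\text{const}$ if $d=2$. Hence $I\to\infty$ and $\eps I\to0$ as $\eta\to0$. Constants, and the meaning of ``$\eta$ small'', may depend on $d$, $B$, the band index and, locally uniformly, on $\tau$. \emph{They never depend on $\eta$, $\delta$ or $\alpha$.}

Write $\BB_r=\{|x|<r\}$ and fix $R$ with $\overline B\subset\BB_R$. Let $\chi_\eta(x)=\chi(x/\eta)$, where $\chi\in C_c^\infty(\BB_{2R})$, $0\le\chi\le1$ and $\chi=1$ on $\BB_R$. We shall use
\begin{align}
\|u-\ell(u)\|_\Omega&\le C\eta\|\nabla u\|_\Omega\qquad\text{for }\Omega=D\text{ or }\BB_{2R\eta},\label{eq:poinc}\\
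\|u\|^2_{\BB_{2R\eta}}&\le C\eps\|u\|^2_{H^1(\BB_{1/4})}.\label{eq:sob}
\end{align}
The first is a rescaled Poincar\'e inequality. The second follows from H\"older's inequality and $H^1\subset L^6$ if $d=3$, and from $\|u\|_{L^p}\le C\sqrt p\,\|u\|_{H^1}$ with $p=|\log\eta|$ if $d=2$.

Let $\Xi_\alpha=\alpha+2\pi\Z^d$. We list the numbers $|\xi|^2$, $\xi\in\Xi_\alpha$, with multiplicity as $e_1^\alpha\le e_2^\alpha\le\cdots$, and we put $e_0^\alpha=0$. Note that $e_1^\alpha=|\alpha|^2$ and $e_2^\alpha\ge\pi^2$. Let $E$ be the decaying fundamental solution of $1-\Delta$, and let $E_0=\lim_{x\to0}(E-\Phi)(x)$. Define
\begin{equation}\label{eq:g}
g_\alpha(\lambda)=E_0+\sum_{m\in\Z^d\setminus\{0\}}E(m)\cos(\alpha\cdot m)+\sum_{j\ge1}\Big(\frac1{e_j^\alpha-\lambda}-\frac1{e_j^\alpha+1}\Big).
\end{equation}
This is the value at the origin of the quasi-periodic Green's function of $-\Delta-\lambda$, after $\Phi$ has been subtracted. It increases between its poles. We write $\alpha^*=(\pi,\dots,\pi)$ and $g_*=g_{\alpha^*}$. With $\hat\mu(\xi)=\int e^{-\ri\xi\cdot x}d\mu$, we also put
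\[
F_\alpha(\lambda)=\sum_{\xi\in\Xi_\alpha}\frac{|\hat\mu(\xi)|^2}{|\xi|^2-\lambda}.
\]
Thus $F_\alpha(\lambda)=\ell(u)$, where $u\in\cH_\alpha$ solves $(-\Delta-\lambda)u=\mu$.

\begin{lem}\label{lem:F}
Fix $\Lambda\ge1$. If $\eta$ is small and $\lambda\in(0,\Lambda]$ is not a pole, then
\[
|F_\alpha(\lambda)-I-g_\alpha(\lambda)|\le C_\Lambda\,\eps\Big(I+\sum_{j\ge1,\ e_j^\alpha\le2\Lambda}\frac{\lambda}{|e_j^\alpha-\lambda|}\Big).
\]
\end{lem}

\begin{lem}\label{lem:g}
There is $c_0>0$ such that the following hold for $\alpha\in Y^*$.
\begin{enumerate}
\item[(i)] If $0\le\lambda<|\alpha|^2$, then $g_\alpha(\lambda)\ge g_*(\lambda)$. If also $|\alpha|^2\le\frac32\pi^2$, then $g_\alpha(\lambda)\ge g_*(\lambda)+c_0$.
\item[(ii)] If $|\alpha|^2<\lambda<\pi^2$, then $g_\alpha(\lambda)\le g_0(\lambda)$.
\item[(iii)] If $0<\lambda<d\pi^2$, then $W(\lambda):=\lambda\big(g_*(\lambda)-g_0(\lambda)\big)>1$.
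\end{enumerate}
\end{lem}

Comparisons of this type underlie the description of the band edges for point interactions in \cite{AGHH}. We prove the quantitative forms that we need.

\section{Subwavelength bandgaps}\label{sec:3}

\subsection{The asymptotic behavior of $\omega_n^\alpha$}

We first compare the crystal with a rank-one perturbation of the liquid. Let $\tilde\lambda_n^\alpha$ be the min--max values on $\cH_\alpha$ of $\|\nabla u\|^2/\tilde b[u]$, where
\[
\tilde b[u]=\|u\|^2+\beta|\ell(u)|^2 .
\]
Since the perturbation is nonnegative and of rank one,
\begin{equation}\label{eq:interlace}
e_{n-1}^\alpha\le\tilde\lambda_n^\alpha\le e_n^\alpha .
\end{equation}
In this subsection $n$ is fixed, $\Lambda=1+\max_\alpha e_n^\alpha$, and we omit the superscript $\alpha$ in the proofs.

\begin{lem}\label{lem:rankone}
For small $\eta$ we have $|\lambda_n^\alpha-\tilde\lambda_n^\alpha|\le C\eps\tilde\lambda_n^\alpha$.
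\end{lem}

\begin{proof}
\emph{Upper bound.} Let $u=\sum_{j\le n}c_ju_j$, where the $u_j$ are $\tilde b$-orthonormal eigenfunctions of the rank-one problem. Put $w=\sum_{j\le n}\tilde\lambda_jc_ju_j$ and $q=\beta\ell(w)$. Then
\begin{equation}\label{eq:weak}
\int_Y\nabla u\cdot\nabla\bar\phi=\int_Yw\bar\phi+q\,\overline{\ell(\phi)}\quad(\phi\in\cH_\alpha),\qquad
\|w\|^2\le\tilde b[w]\le\Lambda\|\nabla u\|^2 .
\end{equation}
Fix $\zeta\in C_c^\infty(\BB_{1/2})$ with $\zeta=1$ on $\BB_{1/4}$. The choice $\phi=\zeta$ gives $|q|\le C\|\nabla u\|$.

The function $h=u-qU$ solves $-\Delta h=w$ in $Y$. On the shell $A=\{1/4<|x|<1/2\}$ we have $|\nabla U|\le C$, so $\|\nabla h\|_A\le C\|\nabla u\|$. Let $h_A$ be the mean of $h$ over $A$. By Poincar\'e's inequality on $A$, the Laplacian of $\zeta(h-h_A)$ has $L^2$ norm at most $C\|\nabla u\|$. Hence $\|\nabla h\|_{H^1(\BB_{1/4})}\le C\|\nabla u\|$.

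Now let $\phi=\chi_\eta\,(h-\ell(h))$. Then $\ell(\phi)=0$, and \eqref{eq:poinc} and \eqref{eq:sob} give
\[
\|\nabla\phi\|^2+\eta^{-2}\|\phi\|^2\le C\|\nabla h\|^2_{\BB_{2R\eta}}\le C\eps\|\nabla u\|^2 .
\]
In particular $\|\phi\|\le C\eps\|\nabla u\|$. On $D$, the function $u-\phi$ is equal to the constant $qI+\ell(h)=\ell(u)$. Using \eqref{eq:weak}, \eqref{eq:sob} and $\|\nabla u\|^2\le\Lambda\tilde b[u]$, we obtain
\begin{align*}
a[u-\phi]&=\|\nabla u\|^2-2\,\mathrm{Re}\int_Yw\bar\phi+\|\nabla\phi\|^2\le(1+C\eps)\|\nabla u\|^2,\\
b[u-\phi]&\ge\tilde b[u]-\|u\|_D^2-2\|u\|\,\|\phi\|\ge(1-C\eps)\,\tilde b[u].
\end{align*}
The linear map $u\mapsto u-\phi$ is therefore injective, and $\lambda_n\le(1+C\eps)\tilde\lambda_n\le\Lambda$.

\emph{Lower bound.} By \eqref{eq:poinc}, for every $s>0$,
\[
\|u\|_D^2\le(1+s)|D|\,|\ell(u)|^2+C(1+s^{-1})\eta^2\|\nabla u\|_D^2 .
\]
Take $s=K\eta^2$ with $K$ a large constant. For $0\le\lambda\le\Lambda$, the last term of \eqref{eq:split} is then at least $-(1+K\eta^2)\lambda\beta|\ell(u)|^2$. Estimating $\lambda\tau^2\|u\|_D^2$ by \eqref{eq:sob}, we get
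\[
a[u]-\lambda b[u]\ge(1-C\eps)\|\nabla u\|^2-(1+C\eps)\lambda\,\tilde b[u].
\]
For $\lambda=\lambda_n$, the left side is nonpositive on a space of dimension $n$. Hence $\tilde\lambda_n\le(1+C\eps)\lambda_n$.
\end{proof}

Next we shrink $\mu$ to a point. If $e_{n-1}^\alpha<e_n^\alpha$, the function
\[
P_\alpha(\lambda)=I+g_\alpha(\lambda)-\frac1{\beta\lambda}
\]
increases from $-\infty$ to $+\infty$ on $(e_{n-1}^\alpha,e_n^\alpha)$, and we denote its zero there by $z_n^\alpha$. If $e_{n-1}^\alpha=e_n^\alpha$, we put $z_n^\alpha=e_n^\alpha$.

\begin{thm}\label{thm:bands}
For each $n$ there are $C,\eta_0>0$ such that
\[
|\lambda_n^\alpha-z_n^\alpha|\le C\eps\,z_n^\alpha\qquad\text{for all }\eta<\eta_0,\ \delta\in(0,1],\ \alpha\in Y^*.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:rankone} it suffices to compare $y=\tilde\lambda_n$ with $z=z_n$. By \eqref{eq:interlace} we may assume $e_{n-1}<e_n$. For small $\eta$, $\hat\mu(\xi)\ne0$ whenever $|\xi|^2\le\Lambda$. Thus $F_\alpha(\lambda)-1/(\beta\lambda)$ also increases from $-\infty$ to $+\infty$ on $(e_{n-1},e_n)$. At its zero, the solution of $(-\Delta-\lambda)u=\mu$ satisfies $\lambda\beta\ell(u)=1$, so it is an eigenfunction of the rank-one problem. By \eqref{eq:interlace}, this zero is $y$. Therefore
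\[
I+g_\alpha(y)-F_\alpha(y)=P_\alpha(y)-P_\alpha(z)=(y-z)S,\qquad
S=\frac1{\beta yz}+\sum_{j\ge1}\frac1{(e_j-y)(e_j-z)} .
\]
Every term of $S$ is positive. Consequently
\[
\sum_{j\ge1,\ e_j\le2\Lambda}\frac{y}{|e_j-y|}\le2\Lambda\,yS .
\]
Moreover, by \eqref{eq:g} and the inequality $y/(y-e_j)\ge1$ for $j<n$,
\[
I=\frac1{\beta z}-g_\alpha(z)\le\frac1{\beta z}+\sum_{1\le j<n}\frac1{z-e_j}+C\le yS+C .
\]
Since $I\to\infty$, this gives $I\le2yS$ for small $\eta$. Lemma \ref{lem:F} now yields $|y-z|S\le C\eps\,yS$, as required.
\end{proof}

\subsection{The edges of the gap}

Let $z_-=z_1^{\alpha^*}\in(0,d\pi^2)$ and $z_+=z_2^0\in(0,4\pi^2)$. These are the unique solutions in those intervals of
\[
z_-\big(I+g_*(z_-)\big)=\frac1\beta,\qquad z_+\big(I+g_0(z_+)\big)=\frac1\beta .
\]
Both increase with $\delta$. We shall often use the function
\begin{equation}\label{eq:f}
f(\lambda)=\lambda\big(I+g_*(\lambda)\big),\qquad\text{for which } f'=I+O(1)\ \text{ on }[0,\tfrac74\pi^2].
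\end{equation}

\begin{thm}\label{thm:edges}
For small $\eta$ and all $\delta\in(0,1]$,
\begin{equation}\label{eq:edges}
\Lambda_-=z_-\big(1+O(\eps)\big),\qquad \Lambda_+=\min\{z_+,\pi^2\}\big(1+O(\eps)\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:sep}
z_+\ge z_-+\frac1{2I}\qquad\text{if } z_-\le\tfrac32\pi^2,
\end{equation}
and $\Lambda_+-\Lambda_-=W(z_-)/I+O(I^{-2})$ if $z_+\le\pi^2$.
\end{thm}

\begin{proof}
We have $z_1^0=0$. If $\alpha\ne0$, then $z=z_1^\alpha<|\alpha|^2$, and Lemma \ref{lem:g}(i) gives $0=P_\alpha(z)\ge P_{\alpha^*}(z)$. Hence $z\le z_-$, and $\max_\alpha z_1^\alpha=z_-$.

At $\alpha=(\pi,0,\dots,0)$ we have $e_1^\alpha=e_2^\alpha=\pi^2$, so $z_2^\alpha=\pi^2$. If $z=z_2^\alpha<\pi^2$ for some $\alpha$, then $|\alpha|^2<z<e_2^\alpha$. Lemma \ref{lem:g}(ii) gives $0=P_\alpha(z)\le P_0(z)$, that is, $z\ge z_+$. Hence $\min_\alpha z_2^\alpha=\min\{z_+,\pi^2\}$, and \eqref{eq:edges} follows from Theorem \ref{thm:bands}.

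In proving \eqref{eq:sep} we may assume $z_+\le\frac74\pi^2$. By Lemma \ref{lem:g}(iii),
\[
f(z_+)-f(z_-)=W(z_+)>1,
\]
and \eqref{eq:f} gives \eqref{eq:sep}. The same identity gives the last assertion, because $W$ extends smoothly to $[0,\pi^2]$ and $\eps=O(I^{-2})$.
\end{proof}

For example, let $d=3$ and let $k_M$ stay below a fixed number smaller than $\pi$. Then $z_+<\pi^2$ for small $\eta$, and the edges $\omega_\pm=v\sqrt{\Lambda_\pm}$ of the gap satisfy
\[
\omega_-^2=\omega_M^2\big(1-\capa_D\,g_*(k_M^2)\big)+O(v^2\eta^2),\qquad
\omega_+^2=\omega_M^2\big(1-\capa_D\,g_0(k_M^2)\big)+O(v^2\eta^2).
\]

\subsection{The critical contrast}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $d\in\{2,3\}$ and $D=\eta B$. There is $\eta_0>0$ such that for every $\eta<\eta_0$ there is a number $\delta_c\in(0,1)$ with the following property: for $\delta\in(0,1]$,
\[
\max_\alpha\omega_1^\alpha<\min_\alpha\omega_2^\alpha\quad\Longleftrightarrow\quad\delta<\delta_c .
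\]
The two bands touch at $\delta=\delta_c$ and overlap for $\delta>\delta_c$. Furthermore,
\begin{equation}\label{eq:deltac}
\delta_c=\pi^2\tau^2|D|\,\big(I+g_*(\pi^2)\big)\big(1+O(\eps)\big).
\end{equation}
\end{thm}

In three dimensions the gap is thus open exactly when
\[
\omega_M<\pi v\big(1+\tfrac12g_*(\pi^2)\capa_D+O(\eta^2)\big).
\]
For balls of radius $r$ this gives $\delta_c\sim\pi^2\tau^2r^2/3$. In two dimensions, $\delta_c\sim\frac\pi2\tau^2|D|\,|\log\eta|$.

\begin{proof}
\emph{Step 1: reduction to a short interval.} Let $\delta_*=\tau^2|D|f(\pi^2)=O(\eps)$ be the contrast at which $z_-=\pi^2$. Put
\[
J=[(1-K\eps)\delta_*,\,(1+K\eps)\delta_*]
\]
with $K$ a large constant. By \eqref{eq:f} and monotonicity, $z_-\le\pi^2(1-K\eps/2)$ for $\delta\le\min J$, and $z_-\ge\pi^2(1+K\eps/2)$ for $\delta\ge\max J$. Since $\eps I\to0$, \eqref{eq:edges} and \eqref{eq:sep} show that $\Lambda_+>\Lambda_-$ in the first case and $\Lambda_+<\Lambda_-$ in the second. They also show that
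\[
z_-,\ \Lambda_-,\ \Lambda_+=\pi^2+O(\eps)\qquad\text{on }J.
\]
Comparing the forms at two contrasts gives
\begin{equation}\label{eq:lip}
\frac{\delta}{\delta'}\lambda_n^\alpha(\delta)\le\lambda_n^\alpha(\delta')\le\frac{\delta'}{\delta}\lambda_n^\alpha(\delta)\qquad(\delta\le\delta'),
\end{equation}
so $\Lambda_\pm$ are continuous in $\delta$. It remains to prove that $\Lambda_+-\Lambda_-$ is strictly decreasing on $J$.

For $b[u]=1$, put $p(u)=\delta^{-1}\|\nabla u\|_D^2$ and $\theta(u)=\tau^2\delta^{-1}\|u\|_D^2\in[0,1]$. By analytic perturbation theory \cite[Chapter VII]{Kato}, $\lambda_n^\alpha$ is piecewise analytic in $\delta$ for fixed $\alpha$. At its points of analyticity,
\begin{equation}\label{eq:HF}
\delta\,\partial_\delta\lambda_n^\alpha=\lambda_n^\alpha\,\theta(u)-p(u)
\end{equation}
for some normalized eigenfunction $u$. We shall show that $\theta$ is close to $1$ at the lower edge of the gap and close to $0$ at the upper edge.

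\emph{Step 2: the lower edge.} Let $\delta\in J$. If $0<|\alpha|^2\le\frac32\pi^2$ and $z=z_1^\alpha$, then Lemma \ref{lem:g}(i) gives $f(z_-)=1/\beta\ge f(z)+c_0z$. By \eqref{eq:f} and Theorem \ref{thm:bands}, there is $c_1>0$ such that
\begin{equation}\label{eq:low}
\lambda_1^\alpha\le\pi^2(1-c_1/I)\qquad\text{for }|\alpha|^2\le\tfrac32\pi^2,\ \delta\in J .
\end{equation}
Hence $\Lambda_-$ is attained only where $|\alpha|^2>\frac32\pi^2$.

For all such $\alpha$, $g_\alpha$ is uniformly bounded on $[0,\frac43\pi^2]$. Theorem \ref{thm:bands} then gives
\[
\lambda_1^\alpha(\delta')=\pi^2\frac{\delta'}{\delta_*}\big(1+O(1/I)\big)\qquad\text{for }\delta'\le\tfrac54\delta_* .
\]
Let $u$ be a normalized eigenfunction for $\lambda=\lambda_1^\alpha(\delta)$, and use it as a test function at the contrast $\delta'=\frac65\delta$. We find
\[
\frac{\lambda-p(u)/6}{1-\theta(u)/6}\ge\frac65\lambda-O(1/I),
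\qquad\text{that is,}\qquad
\frac{\lambda(1-\theta(u))}5+\frac{p(u)}6\le O(1/I).
\]
By \eqref{eq:HF},
\begin{equation}\label{eq:d1}
\delta\,\partial_\delta\lambda_1^\alpha=\pi^2+O(1/I)\qquad\text{on $J$, for }|\alpha|^2>\tfrac32\pi^2 .
\end{equation}

\emph{Step 3: the upper edge.} Suppose that $\alpha$ minimizes $\lambda_2^\alpha$ at some contrast in $J$. By \eqref{eq:lip}, $\lambda_2^\alpha=\pi^2+O(\eps)$ throughout $J$. Since $z_2^\alpha\ge|\alpha|^2$, this forces $|\alpha|^2\le\frac32\pi^2$, so \eqref{eq:low} applies.

Fix $\delta\in J$. Let $u_1,u_2$ be any normalized eigenfunctions for $\lambda_1^\alpha,\lambda_2^\alpha$. Replace $\tau^2$ by $(1+s)\tau^2$, where $s=c_2/I$ and $c_2=\min\{c_1/2,\,1/(16\pi^2)\}$, and mark the new quantities with a prime. By \eqref{eq:f}, $z_-\ge z_-'\ge z_--4\pi^2s$. Then \eqref{eq:sep} gives $z_+'\ge\pi^2$, and \eqref{eq:edges} gives $\Lambda_+'\ge\pi^2-C\eps$.

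On the other hand, for $u=t_1u_1+t_2u_2$ we have $a[u]=\lambda_1^\alpha|t_1|^2+\lambda_2^\alpha|t_2|^2$. The inequality $|X+Z|^2\ge\frac12|Z|^2-|X|^2$ gives
\[
b'[u]\ge(1-s)|t_1|^2+\big(1+\tfrac s2\theta(u_2)\big)|t_2|^2 .
\]
Therefore
\[
\pi^2-C\eps\le\Lambda_+'\le\max\Big\{\frac{\lambda_1^\alpha}{1-s},\ \frac{\lambda_2^\alpha}{1+s\theta(u_2)/2}\Big\}.
\]
By \eqref{eq:low}, the first entry is at most $\pi^2(1-c_1/(2I))<\pi^2-C\eps$. The second entry is thus at least $\pi^2-C\eps$, whence $\theta(u_2)\le C\eps I$. By \eqref{eq:HF},
\begin{equation}\label{eq:d2}
\delta\,\partial_\delta\lambda_2^\alpha\le C\eps I\qquad\text{on }J .
\end{equation}

\emph{Step 4: conclusion.} Let $\delta<\delta'$ be in $J$. Integrate \eqref{eq:d1} at a maximizer of $\lambda_1^\alpha(\delta)$, and \eqref{eq:d2} at a minimizer of $\lambda_2^\alpha(\delta)$. This gives
\[
\Lambda_-(\delta')-\Lambda_-(\delta)\ge\Big(\pi^2-\frac CI\Big)\log\frac{\delta'}\delta,\qquad
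\Lambda_+(\delta')-\Lambda_+(\delta)\le C\eps I\log\frac{\delta'}\delta .
\]
For small $\eta$, $\Lambda_+-\Lambda_-$ is therefore strictly decreasing on $J$. Its unique zero $\delta_c$ lies in $J$, which proves \eqref{eq:deltac}.
\end{proof}

\subsection{Non-dilute case}\label{sec:nondilute}

We now allow any bubble $D$. Recall the quasi-periodic capacity
\[
\capa_{D,\alpha}=\min\{\|\nabla u\|^2:\ u\in\cH_\alpha,\ u=1\text{ on }D\}.
\]
The following elementary estimate recovers the two theorems of \cite{AFLYZ}, with an error that is uniform up to $\alpha=0$.

\begin{prop}\label{prop:fixed}
There is $C=C(D,\tau)$ such that, for all $\delta\in(0,1]$ and $\alpha\in Y^*$,
\[
\frac{\capa_{D,\alpha}}{\beta(1+C\delta)}\le\lambda_1^\alpha\le\frac{\capa_{D,\alpha}}\beta,\qquad\lambda_2^\alpha\ge\frac1C .
\]
In particular the gap is open for all small $\delta$.
\end{prop}

\begin{proof}
The minimizer in the definition of $\capa_{D,\alpha}$ gives the upper bound. A fixed cutoff function shows that $\capa_{D,\alpha}\le C$. Let $u\in\cH_\alpha$ have mean $u_D$ over $D$. Poincar\'e's inequality on $D$ and on $Y$ gives
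\[
b[u]\le(\beta+2)|u_D|^2+Ca[u].
\]
Taking $u_D=0$ yields the bound on $\lambda_2^\alpha$. Next, extend $(u-u_D)|_D$ to a function $\phi$ compactly supported in $Y$, with $\|\nabla\phi\|\le C\|\nabla u\|_D$. Since $u-\phi=u_D$ on $D$,
\[
|u_D|^2\,\capa_{D,\alpha}\le\big(\|\nabla u\|_{Y\setminus D}+C\|\nabla u\|_D\big)^2\le(1+C^2\delta)\,a[u].
\]
As $1/\beta=O(\delta)$, the last two displays imply $\capa_{D,\alpha}\,b[u]\le\beta(1+C\delta)\,a[u]$.
\end{proof}

For $D=\eta B$, these constants are uniform when $\eta$ ranges over a compact set of admissible sizes. Together with Theorem \ref{thm:main}, this gives a condition valid for every size.

\begin{cor}
Suppose that $\eta\overline B\subset Y$ for all $0<\eta\le\eta_1$. There is $c>0$ such that, for all these $\eta$, the gap is open whenever $\delta<c\eta^2$ if $d=3$, and whenever $\delta<c\eta^2(1+|\log\eta|)$ if $d=2$. In both cases the order in $\eta$ is optimal.
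\end{cor}

The existence of a single threshold, however, does not extend to all bubbles.

\begin{thm}\label{thm:counter}
Let $d\in\{2,3\}$, $\tau>0$ and $N\ge1$. There are a smooth bubble $D$, diffeomorphic to a ball, and contrasts $1>\delta_1>\dots>\delta_{2N}>0$ such that $\Lambda_-<\Lambda_+$ at $\delta_j$ for odd $j$, and $\Lambda_->\Lambda_+$ at $\delta_j$ for even $j$.
\end{thm}

\begin{proof}
The forms $a$ and $b$ make sense with any measurable set $G\subset Y$ in place of $D$. We first note that, for fixed $\delta$, the numbers $\Lambda_\pm$ are continuous in $G$ with respect to convergence in measure. Indeed, let $|G_i\triangle G|\to0$ and $\alpha_i\to\alpha$, and write $u=e^{\ri\alpha_i\cdot x}w$ with $w$ periodic. Dominated convergence on a fixed $n$-dimensional space of functions $w$ gives $\limsup\lambda_n^{\alpha_i}(G_i)\le\lambda_n^\alpha(G)$. Conversely, the first $n$ orthonormal eigenfunctions converge along a subsequence, weakly in $H^1$ and strongly in $L^2$. Their limits are orthonormal, and weak lower semicontinuity of the energy gives $\liminf\lambda_n^{\alpha_i}(G_i)\ge\lambda_n^\alpha(G)$. The compactness of $Y^*$ proves the claim.

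We argue by induction, starting from a ball for $N=0$. Given $D$ and $\delta_1,\dots,\delta_{2N}$, use Proposition \ref{prop:fixed} to choose a smaller $\delta_{2N+1}$ at which the gap is open. Pick $y\in D$ and add two thin slabs:
\[
G=D\cup S\cup S',\qquad S=\{x\in Y:|x_d-y_d|<t\},\qquad S'=\{x\in Y:|x_d|>\tfrac12-t\}.
\]
Fix $t$ so small that the $2N+1$ strict inequalities persist for $G$, and that there is a smooth periodic function $\psi(x_d)$ equal to $1$ on $D\cup S$ and to $0$ on $S'$.

Now let $\delta\to0$. Testing with the span of $1$ and $\psi$ gives $\Lambda_+\le\lambda_2^0=O(\delta)$. For $\alpha=(\pi,0,\dots,0)$, antiperiodicity in $x_1$ gives $\pi\|u\|_\Omega\le\|\nabla u\|_\Omega$ for $\Omega=S,S',Y$. Also $\|u\|_D\le C(\|\nabla u\|_D+\|u\|_{D\cap S})$. Hence $b[u]\le Ca[u]$ with $C$ independent of $\delta$, and $\Lambda_-\ge1/C$. We can therefore choose $\delta_{2N+2}<\delta_{2N+1}$ at which $\Lambda_->\Lambda_+$.

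Finally, approximate $G$ in measure by finitely many disjoint closed balls in $Y$. Join them into a tree by thin tubes and smooth the result. This gives a bubble diffeomorphic to a ball and so close to $G$ in measure that all $2N+2$ strict inequalities persist.
\end{proof}

\section{Absence of further bandgaps}\label{sec:4}

We return to $D=\eta B$. The next result covers frequencies well beyond the first interior resonances of the bubble, which are of order $\eta^{-1}$.

\begin{thm}\label{thm:only}
Let $d=3$. There is $c>0$ such that, for small $\eta$ and every $\delta\in(0,1]$, the spectrum contains $[\Lambda_+,c\eta^{-3}]$. Hence, in the range $0\le\omega\le v\sqrt c\,\eta^{-3/2}$, there is exactly one gap if $\delta<\delta_c$, and there is none if $\delta\ge\delta_c$.
\end{thm}

\begin{proof}
Let $N(\alpha,\lambda)$ and $N_0(\alpha,\lambda)$ count the $n\ge1$ with $\lambda_n^\alpha\le\lambda$ and with $e_n^\alpha\le\lambda$, respectively. If $\lambda$ is not in the spectrum, then $N(\cdot,\lambda)$ is constant.

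\emph{High frequencies.} We claim that there is $k_0$, independent of $\eta$ and $\delta$, such that for $\lambda=k^2\ge k_0^2$,
\begin{equation}\label{eq:count}
N_0(\alpha,\lambda-k^{-1})-T\le N(\alpha,\lambda)\le N_0(\alpha,\lambda+k^{-1})+T,\qquad T=C\big((k\eta)^3+\log^3k\big).
\end{equation}
Let $V$ be the span of the $e^{\ri\xi\cdot x}$ with $\xi\in\Xi_\alpha$ and $|\xi|\le2k$. The derivatives of order $j$ of $u\in V$, in unit directions, are bounded by $Ck^{3/2}(2k)^j\|u\|$. Let $L=\lceil C_1(k\eta+\log k)\rceil$ with $C_1$ large. Call $u\in V$ \emph{flat} if its derivatives of order at most $L$ vanish at the origin. This amounts to $O(L^3)$ linear conditions. By Taylor's formula, a flat $u$ satisfies
\begin{equation}\label{eq:flat}
|u|+|\nabla u|\le Ck^{5/2}\frac{(4Rk\eta)^L}{L!}\|u\|\le k^{-3}\|u\|\qquad\text{on }\BB_{2R\eta}.
\end{equation}

If $u\ne0$ is flat and contains only modes with $|\xi|^2\le\lambda-k^{-1}$, then $(1-\chi_\eta)u$ vanishes on $D$. By \eqref{eq:flat},
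\[
(a-\lambda b)[(1-\chi_\eta)u]\le(-k^{-1}+Ck^{-4})\|u\|^2<0 .
\]
This proves the lower bound in \eqref{eq:count}.

For the upper bound, write $u\in\cH_\alpha$ as $u_1+u_2$ with $u_1\in V$ and $u_2\perp V$ in $L^2(Y)$. Impose three sets of conditions:
\begin{itemize}
\item $u$ has no modes with $|\xi|^2\le\lambda+k^{-1}$;
\item $u_1$ is flat;
\item $u|_D$ and $u_2|_D$ are orthogonal to the Neumann eigenfunctions of $D$ with eigenvalue at most $4\tau^2\lambda$.
\end{itemize}
By Weyl's bound for $B$ and scaling, the third set consists of $O(1+(k\eta)^3)$ conditions. It makes the last term of \eqref{eq:split} nonnegative. Together with \eqref{eq:flat}, it also gives
\[
\lambda\tau^2\|u\|_D^2\le Ck^{-4}\|u_1\|^2+\tfrac12\|\nabla u_2\|^2 .
\]
Since $\|\nabla u\|^2-\lambda\|u\|^2\ge k^{-1}\|u_1\|^2+\frac34\|\nabla u_2\|^2$, we get $a[u]>\lambda b[u]$ for $u\neq0$. This proves \eqref{eq:count}.

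We now use the Fourier argument of Dahlberg and Trubowitz \cite{DT}. The function $N_0(\cdot,r^2)$ has mean $r^3/(6\pi^2)$ over $Y^*$. Its Fourier coefficient at $m\ne0$ is
\[
\frac{\sin(r|m|)-r|m|\cos(r|m|)}{2\pi^2|m|^3}.
\]
Since $\max\{|\cos r|,|\cos2r|\}\ge\frac12$, a coefficient with $|m|=1$ or $|m|=2$ has modulus at least $2c_3r$ for large $r$, with $c_3>0$ absolute. The positive and negative parts of $N_0(\cdot,r^2)-r^3/(6\pi^2)$ have equal means, so each is at least $c_3r$ somewhere. The means for $r^2=\lambda\pm k^{-1}$ differ by $O(1)$. Thus \eqref{eq:count} gives
\[
\max_\alpha N(\alpha,\lambda)-\min_\alpha N(\alpha,\lambda)\ge2c_3k-2T-O(1).
\]
This is positive for $k_0^2\le\lambda\le c\eta^{-3}$, provided $k_0$ is large and $c$ is small.

\emph{Bounded frequencies.} Since $z_2^{\alpha^*}=3\pi^2$, the second band contains $[\Lambda_+,2\pi^2]$. Let $\lambda\in[2\pi^2,k_0^2]$. For $\alpha=(\pi,\alpha')$,
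\[
N_0(\alpha,\lambda)=2\,\#\big\{(j,m)\in\Z_{\ge0}\times\Z^2:\ |\alpha'+2\pi m|^2\le\lambda-(2j+1)^2\pi^2\big\}.
\]
The boundary circles of these discs in the $\alpha'$-plane are distinct and locally finite, and those with $j=0$ have positive radius. If we cross one of them at a point lying on no other, $N_0$ jumps by $2$. Hence there are $\alpha,\tilde\alpha$ and $n$ with
\[
z_n^\alpha\le e_n^\alpha<\lambda<e_{n-1}^{\tilde\alpha}\le z_n^{\tilde\alpha}.
\]
By Theorem \ref{thm:bands}, the $n$th band contains a fixed neighborhood of $\lambda$ for all small $\eta$ and all $\delta$. Finitely many such neighborhoods cover $[2\pi^2,k_0^2]$.
\end{proof}

\section{Concluding remarks}\label{sec:5}

For small bubbles on the square or cubic lattice, we have found the exact range of contrasts in which the first gap is open, together with the position and width of the gap. Theorem \ref{thm:counter} shows that some restriction on the bubble is needed for this range to be an interval. We do not know whether it is an interval for all convex bubbles, or even for balls of every radius. Theorem \ref{thm:only} says nothing about frequencies beyond the order $\eta^{-3/2}$, and we have not classified the higher gaps in two dimensions. Other lattices would require a substitute for Lemma \ref{lem:g}, whose proof uses the symmetries of $\Z^d$.

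\appendix
\section{An asymptotic expansion}\label{app:A}

We prove Lemma \ref{lem:F}. By Poisson summation,
\[
F_\alpha(-1)=\sum_{m\in\Z^d}e^{\ri\alpha\cdot m}\iint E(x-y-m)\,d\mu(x)\,d\mu(y).
\]
Near the origin, $E-\Phi-E_0$ is $O(|x|)$ if $d=3$ and $O(|x|^2|\log|x||)$ if $d=2$. The term $m=0$ is therefore $I+E_0+O(\eps I)$. For $m\ne0$, expand $E$ about $-m$. The linear term is odd in $x-y$ and integrates to zero, and the derivatives of $E$ decay exponentially. Hence
\[
F_\alpha(-1)=I+g_\alpha(-1)+O(\eps I).
\]

Next,
\[
0\le1-|\hat\mu(\xi)|^2=\iint\big(1-\cos(\xi\cdot(x-y))\big)\,d\mu\,d\mu\le C\min\{1,\eta^2|\xi|^2\},
\]
and
\[
(F_\alpha-g_\alpha)(\lambda)-(F_\alpha-g_\alpha)(-1)=-(\lambda+1)\sum_{\xi\in\Xi_\alpha}\frac{1-|\hat\mu(\xi)|^2}{(|\xi|^2+1)(|\xi|^2-\lambda)} .
\]
The terms with $|\xi|^2>2\Lambda$ contribute at most
\[
C\sum_\xi\frac{\min\{1,\eta^2|\xi|^2\}}{(1+|\xi|^2)^2}.
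\]
This is $O(\eta)$ if $d=3$ and $O(\eta^2|\log\eta|)$ if $d=2$, hence $O(\eps I)$ in both cases. There are boundedly many remaining terms, and each is at most
\[
C\eta^2\frac{|\xi|^2}{\big||\xi|^2-\lambda\big|}\le C\eta^2\Big(1+\frac{\lambda}{\big||\xi|^2-\lambda\big|}\Big).
\]
This proves the lemma. \qed

\section{Inequalities for the lattice sums}\label{app:B}

We prove Lemma \ref{lem:g}. For $s>0$, let
\[
\Theta_\alpha(s)=\sum_{\xi\in\Xi_\alpha}e^{-s|\xi|^2}=(4\pi s)^{-d/2}\sum_{m\in\Z^d}e^{-|m|^2/(4s)}e^{\ri\alpha\cdot m}.
\]
From \eqref{eq:g} and $E(m)=\int_0^\infty e^{-s}(4\pi s)^{-d/2}e^{-|m|^2/(4s)}\,ds$ we obtain
\begin{equation}\label{eq:heat}
g_\alpha(\lambda)-g_*(\lambda)=\int_0^\infty e^{\lambda s}\big(\Theta_\alpha(s)-\Theta_{\alpha^*}(s)\big)\,ds\qquad(\lambda<|\alpha|^2).
\end{equation}

\emph{Proof of (i).} Put $r=e^{-1/(4s)}$. Jacobi's product formula \cite[Chapter XXI]{WW} gives
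\[
\Theta_\alpha(s)=(4\pi s)^{-d/2}\prod_{i=1}^d\prod_{n\ge1}(1-r^{2n})\big(1+2r^{2n-1}\cos\alpha_i+r^{4n-2}\big).
\]
Each factor is positive and is smallest at $\alpha_i=\pi$. The integrand in \eqref{eq:heat} is therefore nonnegative. If $|\alpha|^2\le\frac32\pi^2$ and $\lambda\ge0$, it is also at least $e^{-3\pi^2s/2}-\Theta_{\alpha^*}(s)$. This is positive for large $s$, because $\Theta_{\alpha^*}(s)=O(e^{-d\pi^2s})$. We may take for $c_0$ the integral of its positive part.

\emph{Proof of (ii).} We compare with the Neumann problem in the cell; the analogous Dirichlet comparison is used in \cite{ALZ}. Take $B$ to be the unit ball, so that $\mu$ is uniform on a sphere centered at the origin. The form $Q[u]=\|\nabla u\|^2-\lambda\|u\|^2$ is nondegenerate on $\cH_\alpha$ and on $H^1(Y)$. On $H^1(Y)$ it has exactly one negative direction, since the first two Neumann eigenvalues of $Y$ are $0$ and $\pi^2$.

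Let $u_\alpha\in\cH_\alpha$ and $u_N\in H^1(Y)$ solve $Q(u,\phi)=\overline{\ell(\phi)}$ for all $\phi$ in the respective spaces. The difference $w=u_N-u_\alpha$ is $Q$-orthogonal to $\cH_\alpha$. Since $Q[e^{\ri\alpha\cdot x}]<0$, we must have $Q[w]\ge0$. Thus
\[
Q[u_N]=Q[u_\alpha]+Q[w]\ge Q[u_\alpha]=F_\alpha(\lambda).
\]
By uniqueness, $u_N$ is even in each coordinate. It is therefore periodic, and $Q[u_N]=F_0(\lambda)$. Subtract $I$ and let $\eta\to0$. By Lemma \ref{lem:F}, $g_0(\lambda)\ge g_\alpha(\lambda)$.

\emph{Proof of (iii).} For $\lambda<0$, \eqref{eq:heat} can be written as
\[
g_*(\lambda)-g_0(\lambda)=\frac1\lambda+\int_0^\infty e^{\lambda s}\big(1+\Theta_{\alpha^*}(s)-\Theta_0(s)\big)\,ds .
\]
The bracket is bounded and is $O(e^{-d\pi^2s})$ at infinity. By analyticity, the identity also holds for $0<\lambda<d\pi^2$. In terms of the theta constants with nome $e^{-4\pi^2s}$, we have $\Theta_{\alpha^*}=\vartheta_2^d$ and $\Theta_0=\vartheta_3^d$. Recall Jacobi's identity $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$, and that $0<\vartheta_4<1$ by the product formula \cite[Chapter XXI]{WW}. Since $t\mapsto t^{d/4}$ is subadditive,
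\[
\vartheta_3^d\le\vartheta_2^d+\vartheta_4^d<\vartheta_2^d+1 .
\]
The integrand is thus positive, and $W(\lambda)>1$. \qed

\end{document}
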